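\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The exact cost of admissibility]{Beurling--Nyman distances for Dirichlet series: the exact cost of admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delaunay, Fricain, Mosaki and Robert proved that, in the Beurling--Nyman problem attached to a Dirichlet series and a half-plane $\Re(s)>r$, the admissibility conditions increase distances by a factor at most $1+\theta\sqrt{1-r}$. We determine the best possible factor, for every $r$ in their range and for a pole of any order. It is $1+O(1-r)$, and we find its exact behaviour as $r\to1$. We also treat the same problem in $L^p$ and answer two questions of these authors on zero-free discs. For the Riemann zeta function, the best factor valid for all $0<r<1$ is $\pi/3$.
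\end{abstract}

\maketitle

\section{Introduction}

Write $\{t\}$ for the fractional part of $t$ and $\chi$ for the characteristic function of $(0,1)$. Let $\mathcal B$ be the closure in $L^2(0,+\infty)$ of the set of functions
\[
t\longmapsto\sum_{j=1}^{\ell}c_j\left\{\frac{\alpha_j}{t}\right\}\qquad(c_j\in\CC,\ 0<\alpha_j\le1),
\]
and let $\mathcal B^\sharp$ be the closure of the set of those which satisfy
\begin{equation}\label{eq:classical}
\sum_{j=1}^{\ell}c_j\alpha_j=0.
\end{equation}
By the work of Nyman and Beurling \cite{Nym,Beu}, the Riemann hypothesis is equivalent to $\chi\in\mathcal B^\sharp$. It is also equivalent to $\chi\in\mathcal B$, see \cite{BBLS}. Bercovici and Foias \cite{BF} described $\mathcal B^\sharp$ by means of the zeros of $\zeta$, Burnol \cite{Bur1} computed the projection of $\chi$ onto this space, and Nikolski \cite{Nik} derived zero-free discs from distances of this kind. The criterion was carried over to the Selberg class by de Roton \cite{dR}, and to Dirichlet series with no Euler product or functional equation by Delaunay, Fricain, Mosaki and Robert \cite{I}.

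In this last setting each half-plane $\Re(s)>r$ has two spaces $K_r^\sharp\subset K_r$, defined with and without admissibility conditions of type \eqref{eq:classical}. The main theorem of \cite{II} states that
\begin{equation}\label{eq:comparison}
\dist(w,K_r^\sharp)\le C\,\dist(w,K_r)
\end{equation}
for all $w$ supported in $(0,1)$, with $C=1+\theta\sqrt{1-r}$ and an explicit $\theta$ which is bounded in $r$. We know of no later improvement.

The purpose of this article is to find the best constant $C_r$ in \eqref{eq:comparison}. For a pole of order $m$, it is the norm of the inverse of an $m\times m$ Toeplitz matrix built from the zeros $\rho$ (Theorem~\ref{thm:main}). For a simple pole this reads
\[
C_r=e^{\tau(1-r)}\prod_{\Re(\rho)>r}\left|\frac{\rho+1-2r}{\rho-1}\right|,
\]
where $\tau\ge0$ is an elementary constant which vanishes in the classical cases. It follows that $\sqrt{1-r}$ can always be replaced by $1-r$, and in general by nothing smaller. In $L^p$, $1<p<\infty$, the best constant is given by an interpolation problem at the zeros, and the correct exponent of $1-r$ is $1/(p-1)$ (Theorem~\ref{thm:Lp}). We also show that the zero-free discs of \cite[Theorem 2.2]{I} and \cite[Theorem 6.4]{II} coincide, which settles two questions left open in \cite{II}.

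For $\zeta$ and $r=1/2$, the constant of \cite{II} is about $4.58$. We prove unconditionally that $C_{1/2}\le1+1.6\cdot10^{-12}$ and that $\sup_{0<r<1}C_r=\pi/3$. The equality $C_{1/2}=1$ is equivalent to the Riemann hypothesis. So is a positive answer to a question of Balazard \cite{Bal} on the role of \eqref{eq:classical} for integer dilations.

\section{Notation}

We work under the hypotheses of \cite{II}. Put $\Pi_r=\{s:\Re(s)>r\}$ and $\widehat f(s)=\int_0^\infty f(t)t^{s-1}\,dt$. We are given $\sigma_0<1$, an integer $m\ge1$, a Dirichlet series $L(s)=\sum a_nn^{-s}$ and a function $\varphi$ with the following properties:
\begin{itemize}
\item $a_n=O_\eps(n^\eps)$ for all $\eps>0$, and $(s-1)^mL(s)$ continues to an analytic function of finite order in $\Pi_{\sigma_0}$;
\item $\varphi$ vanishes outside $[0,1]$, and $\varphi(x)=O(x^{-\sigma_0}(1-x)^{-\sigma_1})$ on $(0,1)$ for some $\sigma_1<1/2$;
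\item the pole of $F:=L\widehat\varphi$ at $s=1$ has order exactly $m$.
\end{itemize}
Thus $\res(F(s)u^s,s=1)=uP(\log u)$, where $P$ is a polynomial of degree $m-1$. Its leading coefficient is denoted by $p_{m-1}$. We put
\[
\psi(u)=uP(\log u)-\sum_{n<u}a_n\varphi\left(\frac nu\right)
\]
and, as in \cite{II}, we are given $r_0\in(\sigma_0,1)$ with $\int_1^\infty|\psi(u)|^2u^{-1-2r_0}du<\infty$.

The zeros of $F$, repeated according to multiplicity, are denoted by $\rho=\beta+i\gamma$. Let $n_0$ be the least $n$ with $a_n\neq0$, let $\omega$ be the largest point of the essential support of $\varphi$, and put
\[
\tau=\log(n_0/\omega)\ge0.
\]

Let $X_{p,r}=L^p((0,+\infty),t^{pr-1}dt)$, with norm $\|\cdot\|_{p,r}$, and let $Y_{p,r}$ be the subspace of functions vanishing on $(1,+\infty)$. We write $f^+=f\chi$ and $f^-=f-f^+$. For a finite sequence $A=(\alpha,c)$ with $0<\alpha_j\le1$ and $c_j\in\CC$, put
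\[
f_A(t)=\sum_jc_j\psi\left(\frac{\alpha_j}t\right),\qquad g_A(s)=\sum_jc_j\alpha_j^s.
\]
The sequence is \emph{admissible} if $\sum_jc_j\alpha_j(\log\alpha_j)^k=0$ for $0\le k<m$.

From now on $1<p<\infty$ and $q=p/(p-1)$. Put $I_2=[r_0,1)$. For $p\ne2$, let $I_p$ be the set of $r\in(r_0,1)$ such that $\int_1^\infty|\psi(u)|^pu^{-1-pr}du<\infty$. This set is empty or an interval with right endpoint $1$, and it is all of $(r_0,1)$ when $p<2$. For $r\in I_p$ we define, with closures in $X_{p,r}$,
\[
K_{p,r}=\overline{\{f_A\}},\qquad K^\sharp_{p,r}=\overline{\{f_A:A\text{ admissible}\}}.
\]
Our object of study is the least number $C_{p,r}\ge1$ such that
\begin{equation}\label{eq:defC}
\dist(w,K^\sharp_{p,r})\le C_{p,r}\dist(w,K_{p,r})\qquad(w\in Y_{p,r}).
\end{equation}
For $p=2$ we write $K_r$, $K_r^\sharp$ and $C_r$. Multiplication by $t^{r-\sigma_0}$ is an isometry of $X_{2,r}$ onto $L^2((0,+\infty),dt/t^{1-2\sigma_0})$ which carries our $K_r$ and $K_r^\sharp$ to those of \cite{II}. So the result to be improved is the following.

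\begin{Thm}[{\cite[Theorem 4.1]{II}}]\label{thm:old}
There is an explicit positive nonincreasing function $\theta(\psi,\cdot)$ on $[r_0,1)$ such that $C_r\le1+\theta(\psi,r)\sqrt{1-r}$.
\end{Thm}

The Mellin transform is unitary from $X_{2,r}$ onto $L^2(r+i\RR,|ds|/2\pi)$ and maps $Y_{2,r}$ onto the Hardy space $H^2=H^2(\Pi_r)$. The reproducing kernel at $\mu\in\Pi_r$ and the Blaschke factor at $1$ are
\[
k_\mu(s)=\frac1{s+\bar\mu-2r},\qquad b(s)=\frac{s-1}{s+1-2r}.
\]
For $\lambda\in\Pi_{\sigma_0}$ and $\mu=\lambda+r-\sigma_0$, the three distances considered in \cite{II} are\footnote{In \cite{II}, $\delta_r(\lambda)$ is the distance to $K_r$ from a function $u_{r,\lambda}$. We define this function by its Mellin transform, given in \cite[Lemma 5.4]{II}, which is all that is used there. In the explicit formula preceding that lemma the sign of $Q_{r,\lambda}$ should be reversed, as the case $m=\mu=1$ shows.}
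\[
d_r(\lambda)=\dist(k_\mu,\widehat{K_r}),\quad d_r^\sharp(\lambda)=\dist(k_\mu,\widehat{K_r^\sharp}),\quad\delta_r(\lambda)=\dist(b^{-m}k_\mu,\widehat{K_r}).
\]

\begin{Thm}[{\cite[Theorem 2.2]{I}, \cite[Theorem 6.4]{II}}]\label{thm:discs}
If $d=d_r^\sharp(\lambda)$ or $d=\delta_r(\lambda)$, then $L$ has no zero $s$ with
\[
\left|\frac{s-\mu}{s+\bar\mu-2r}\right|^2<1-2(\Re(\mu)-r)d^2.
\]
\end{Thm}

The proof of Theorem~\ref{thm:old} makes $f_A$ admissible by adding a combination of $m$ fixed dilates of $\psi$. In Section~\ref{sec:aux} we keep this idea, but use the cheapest correction among all combinations, and we check that nothing is then lost. The cheapest correction is computed in Section~\ref{sec:main} for $p=2$ and characterized in Section~\ref{sec:Lp} for all $p$. Sections~\ref{sec:discs} and~\ref{sec:appl} contain the applications.

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{The tail of $f_A$}
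Let $\mathcal E$ be the $m$-dimensional space of functions $E(t)=t^{-1}Q(\log t)$, where $Q$ is a polynomial of degree less than $m$. For $E\in\mathcal E$, let $R_E$ be the rational function which equals $\widehat{E^+}$ on $\Pi_1$. Its only possible pole is at $1$, and $R_{1/t}(s)=1/(s-1)$. Put
\[
E_A(t)=\sum_jc_j\frac{\alpha_j}tP\left(\log\frac{\alpha_j}t\right).
\]
We have $E_A-f_A=\sum_{j,n}c_ja_n\varphi(nt/\alpha_j)$ almost everywhere. Integrating termwise for $\Re(s)>1$ and continuing analytically, we get
\begin{equation}\label{eq:tail}
f_A=E_A\ \text{ a.e. on }(e^{-\tau},+\infty),\qquad\widehat{f_A^+}=R_{E_A}-Fg_A\ \text{ on }\Pi_{r_0}.
\end{equation}
Fix $m$ distinct points of $(0,1]$, and let $W$ be the space of the functions $f_A$ formed with these values of $\alpha_j$.

\begin{Lem}\label{lem:tail}
The sequence $A$ is admissible if and only if $E_A=0$. For each $E\in\mathcal E$ there is a unique $f_E\in W$ with $f_E^-=E^-$. For $r\in I_p$ we have
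\[
K_{p,r}=K^\sharp_{p,r}+W,\qquad K^\sharp_{p,r}=K_{p,r}\cap Y_{p,r}.
\]
\end{Lem}

\begin{proof}
Taylor's formula gives
\[
E_A(t)=\frac1t\sum_{k=0}^{m-1}\frac{P^{(k)}(-\log t)}{k!}\sum_jc_j\alpha_j(\log\alpha_j)^k.
\]
The $P^{(k)}$ form a basis of the polynomials of degree less than $m$. This proves the first assertion, and the second follows from the invertibility of Vandermonde matrices. Hence every $f_A$ lies in $K^\sharp_{p,r}+W$, which is closed because $W$ has finite dimension. Finally, $K^\sharp_{p,r}\subset Y_{p,r}$ and $W\cap Y_{p,r}=\{0\}$.
\end{proof}

\subsection{An extremal problem}
For $r\in I_p$, define a seminorm on $\mathcal E$ by
\begin{equation}\label{eq:J}
J_{p,r}(E)=\dist(f_E^+,K^\sharp_{p,r})=\inf\{\|f_A^+\|_{p,r}:E_A=E\},
\end{equation}
and put
\[
G_{p,r}=\max_{E\in\mathcal E\setminus\{0\}}\frac{J_{p,r}(E)}{\|E^-\|_{p,r}}.
\]

\begin{Lem}\label{lem:extremal}
For $r\in I_p$ we have $C_{p,r}=(1+G_{p,r}^q)^{1/q}$. If $C_{p,r}>1$, then equality holds in \eqref{eq:defC} for some $w\notin K^\sharp_{p,r}$.
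\end{Lem}

\begin{proof}
We omit the indices. Let $w\in Y$ and $f=g+f_E\in K$, with $g\in K^\sharp$. Then $\|w-f\|^p=\|w-g-f_E^+\|^p+\|E^-\|^p$. By the triangle inequality and H\"older's inequality,
\[
\dist(w,K^\sharp)\le\|w-g-f_E^+\|+G\|E^-\|\le(1+G^q)^{1/q}\|w-f\|.
\]
This gives the upper bound, and ends the proof if $G=0$.

If $G>0$, choose $E$ with $\|E^-\|=1$ and $J(E)=G$, and take $w=f_E^+$. Then $\dist(w,K^\sharp)=G$. For $0<x<1$ and $g\in K^\sharp$,
\[
w-\big(xf_E+(1-x)g\big)=(1-x)(w-g)-xE^-,
\]
so that $\dist(w,K)^p\le(1-x)^pG^p+x^p$. For $x=G^q/(1+G^q)$ the right-hand side equals $G^p(1+G^q)^{1-p}$. Therefore $\dist(w,K^\sharp)\ge(1+G^q)^{1/q}\dist(w,K)$.
\end{proof}

\subsection{The inner factor}
Let $r_0\le r<1$. By \cite[Lemmas 5.2 and 5.3]{II}, we have $\widehat{f_A}=-Fg_A$ on the line $\Re(s)=r$, and $b^mF\in H^2$. In particular the zeros of $F$ in $\Pi_r$ satisfy the Blaschke condition, and we may define
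\[
\Theta_r(s)=e^{-\tau(s-r)}\prod_{\beta>r}\eta_\rho\frac{s-\rho}{s+\bar\rho-2r},
\]
where the unimodular constants $\eta_\rho$ make each factor positive at $s=1$.

For $\zeta$ and $r=1/2$, the second identity below is the theorem of Bercovici and Foias \cite{BF}, and we follow the argument given in \cite{Bur1}. The device of cancelling the pole with $b$ is taken from \cite{Bur1,Bur2} and \cite[Section 5]{II}. For the theory of $H^2$ we refer to \cite{Hof,RR}.

\begin{Lem}\label{lem:inner}
We have $\widehat{K_r}=b^{-m}\Theta_rH^2$ and $\widehat{K_r^\sharp}=\Theta_rH^2$.
\end{Lem}

\begin{proof}
The function $b^mF$ has the same zeros as $F$ in $\Pi_r$. It is analytic across the line $\Re(s)=r$, so its inner factor has no singular measure on that line. For a nonzero $h\in H^2$, the exponent $a$ of the factor $e^{-a(s-r)}$ in the canonical factorization is $-\limsup_{x\to+\infty}x^{-1}\log|h(x)|$. For $h=\widehat\varphi$ it is $\log(1/\omega)$, by the Paley--Wiener theorem. Since $L(x)\sim a_{n_0}n_0^{-x}$, it is $\tau$ for $h=b^mF$. So $\Theta_r$ is the inner factor of $b^mF$.

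As $|b|=1$ on the line, $b^m\widehat{K_r}$ is the closed span of the functions $\alpha^sb^mF$, $0<\alpha\le1$. By the Beurling--Lax theorem this span is $\Theta_rH^2$. Lemma~\ref{lem:tail} now gives $\widehat{K_r^\sharp}=b^{-m}\Theta_rH^2\cap H^2$, which is $\Theta_rH^2$ because $\Theta_r(1)\ne0$.
\end{proof}

\section{The best constant}\label{sec:main}

Since $b$ maps $\Pi_r$ conformally onto the unit disc, we can expand
\[
\Theta_r(s)=\sum_{n\ge0}\theta_nb(s)^n.
\]
Let $T_r$ be the lower triangular matrix $(\theta_{i-j})_{0\le i,j<m}$, where $\theta_n=0$ for $n<0$. Matrices are given the Euclidean operator norm. Put $\Delta_r=1/\Theta_r(1)$. The identity
\begin{equation}\label{eq:modulus}
\left|\frac{s+\bar\rho-2r}{s-\rho}\right|^2=1+\frac{4(\Re(s)-r)(\beta-r)}{|s-\rho|^2}
\end{equation}
shows that
\begin{equation}\label{eq:Delta}
\Delta_r^2=e^{2\tau(1-r)}\prod_{\beta>r}\left(1+\frac{4(1-r)(\beta-r)}{|\rho-1|^2}\right).
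\end{equation}
Finally, put
\[
\kappa(r)=\tau+2\sum_{\beta>r}\frac{\beta-r}{|\rho-1|^2}\qquad(r_0\le r\le1).
\]
This function is nonincreasing. It is finite by the Blaschke condition, since the zeros stay away from $1$.

\begin{Thm}\label{thm:main}
Let $r_0\le r<1$.
\begin{enumerate}[(a)]
\item The best constant in \eqref{eq:comparison} is
\[
C_r=\|T_r^{-1}\|.
\]
We have $\Delta_r\le C_r\le\Delta_r^m$. In particular $C_r=\Delta_r$ if $m=1$. For every $m$, we have $C_r=1$ if and only if $\tau=0$ and $F$ has no zero in $\Pi_r$.
\item We have
\[
C_r\le\left(1+(M-1)\frac{1-r}{1-r_0}\right)^{m/2},
\]
where
\[
M=\frac{(2-2r_0)^{2m-1}}{|(m-1)!\,p_{m-1}|^2}\int_0^\infty|\psi(u)|^2\frac{du}{u^{1+2r_0}}.
\]
\item As $r\to1$,
\[
C_r-1=m\,\kappa(r)(1-r)\big(1+O(1-r)\big).
\]
\end{enumerate}
\end{Thm}

\begin{remark}
The bound in (b), like that of Theorem~\ref{thm:old}, involves only $\psi$. The number $\Delta_r$ can also be written without the zeros: Poisson's formula for the outer function $b^mF/\Theta_r$ gives
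\[
\log\Delta_r=\frac{1-r}\pi\int_\RR\frac{\log|F(r+iy)|}{(1-r)^2+y^2}\,dy-\log\frac{|(m-1)!\,p_{m-1}|}{(2-2r)^m}.
\]
For $F(s)=\zeta(s)/s$, this identifies $\log C_{1/2}$ with the integral of Balazard, Saias and Yor \cite{BSY}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $f$ be the orthogonal projection of $f_E$ onto $K_r\ominus K_r^\sharp$. Then $f^-=E^-$ and
\[
\|f\|_{2,r}^2=\dist(f_E,K_r^\sharp)^2=\|E^-\|_{2,r}^2+J_{2,r}(E)^2.
\]
By Lemma~\ref{lem:tail}, every element of $K_r\ominus K_r^\sharp$ arises in this way. So Lemma~\ref{lem:extremal} gives
\begin{equation}\label{eq:ratio}
C_r=\max\left\{\frac{\|f\|_{2,r}}{\|f^-\|_{2,r}}:f\in K_r\ominus K_r^\sharp,\ f\ne0\right\}.
\end{equation}
The functions $\phi_n=\sqrt{2-2r}\,k_1b^n$, $n\in\ZZ$, form an orthonormal basis of $L^2(r+i\RR,|ds|/2\pi)$, and those with $n\ge0$ span $H^2$. By Lemma~\ref{lem:inner}, the elements of $K_r\ominus K_r^\sharp$ are given by
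\[
\widehat f=\Theta_r\sum_{j=0}^{m-1}x_j\phi_{j-m}\qquad(x\in\CC^m),
\]
and $\|f\|_{2,r}=\|x\|$. The transform of $f^-$ is the part of the expansion of $\widehat f$ with negative indices, namely $\sum_{i=0}^{m-1}(T_rx)_i\phi_{i-m}$. Thus $\|f^-\|_{2,r}=\|T_rx\|$, and \eqref{eq:ratio} becomes $C_r=\|T_r^{-1}\|$.

The same computation shows that $\|T_r\|\le1$. So the singular values of $T_r$ are at most $1$, and their product is $\det T_r=\Delta_r^{-m}$. The smallest one therefore lies between $\Delta_r^{-m}$ and $\Delta_r^{-1}$. The last assertion of (a) now follows from \eqref{eq:Delta}.

(b) Take first $r=r_0$ and $h=b^mF/\Theta_{r_0}\in H^2$. Then
\[
h(1)=\Delta_{r_0}\frac{(m-1)!\,p_{m-1}}{(2-2r_0)^m},\qquad\|h\|^2=\int_0^\infty|\psi(u)|^2\frac{du}{u^{1+2r_0}}.
\]
Since $|h(1)|^2\le\|h\|^2\|k_1\|^2=\|h\|^2/(2-2r_0)$, we get $\Delta_{r_0}^2\le M$. Next, the function
\[
\Phi(x)=e^{2\tau(1-r_0)x}\prod_{\beta>r_0}\left(1+x\,\frac{4(1-r_0)(\beta-r_0)}{|\rho-1|^2}\right)
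\]
has nonnegative Taylor coefficients, so it is convex on $[0,1]$. Moreover $\Phi(0)=1$ and $\Phi(1)=\Delta_{r_0}^2$. For $x=(1-r)/(1-r_0)$, formula \eqref{eq:Delta} gives $\Delta_r^2\le\Phi(x)\le1+(M-1)x$. We conclude by (a).

(c) Put $\eps=1-r$ and $\kappa=\kappa(r)\le\kappa(r_0)$. We suppose $\eps$ small. The implied constants do not depend on $r$, $\rho$ or $z$. If $z=b(s)$, then
\[
s-1=\frac{2\eps z}{1-z},\qquad s-r=\eps\,\frac{1+z}{1-z}.
\]
Let $|z|\le1/2$, so that $|s-1|\le2\eps$ and $0<\Re(s)-r\le3\eps$. As the zeros stay away from $1$, we have $|s-\rho|=|\rho-1|(1+O(\eps))$. For $\beta>r$, the last term of \eqref{eq:modulus} is $O(\eps)$, because $\beta-r\le|\rho-1|+\eps$. Taking logarithms in \eqref{eq:modulus} and summing, we find
\[
-\log|\Theta_r(s)|=\kappa\,(\Re(s)-r)(1+O(\eps)).
\]
Hence the analytic function
\[
\Omega(z)=-\log\Theta_r(s)-\eps\kappa\,\frac{1+z}{1-z}\qquad(\Omega(0)\in\RR)
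\]
has real part $O(\eps^2\kappa)$ for $|z|\le1/2$. Its first $m$ Taylor coefficients are therefore $O(\eps^2\kappa)$.

Let $S$ be the nilpotent $m\times m$ matrix with ones just below the diagonal and zeros elsewhere, and let $V=(I+S)(I-S)^{-1}=I+2S+\dots+2S^{m-1}$. Since $T_r=\sum\theta_nS^n$, we obtain
\[
T_r^{-1}=\exp\big(\eps\kappa V+\Omega(S)\big)=I+\eps\kappa V+O(\eps^2\kappa),
\]
and so $(T_r^{-1})^*T_r^{-1}=I+\eps\kappa(V+V^*)+O(\eps^2\kappa)$. All the entries of $V+V^*$ are equal to $2$, so its largest eigenvalue is $2m$. Thus $C_r^2=1+2m\eps\kappa+O(\eps^2\kappa)$, which proves (c).
\end{proof}

\begin{Cor}\label{cor:limit}
We have $(C_r-1)/(1-r)\to m\kappa(1)$ as $r\to1$. If $\tau=0$ and $F$ has no zero in $\Pi_1$, then
\[
\lim_{r\to1}\frac{C_r-1}{(1-r)^2}=2m\sum_{\beta=1}\frac1{\gamma^2}<\infty.
\]
\end{Cor}

\begin{proof}
Apply dominated convergence to $\kappa(r)$ and to $\kappa(r)/(1-r)$. For the latter, note that $\sum_{\beta>r_1}|\rho-1|^{-2}<\infty$ whenever $r_1>r_0$.
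\end{proof}

The Beurling--Nyman criterion of \cite[Corollary 4.5]{II} is stated under the hypotheses
\begin{equation}\label{eq:hyp}
a_1\ne0,\qquad\widehat\varphi\text{ has no zero in }\Pi_r,\qquad\limsup_{x\to+\infty}\frac{\log|\widehat\varphi(x)|}x=0.
\end{equation}
They imply that $\tau=0$ (see the proof of Lemma~\ref{lem:inner}) and that $F$ and $L$ have the same zeros in $\Pi_r$. So we can add one assertion to that criterion.

\begin{Cor}
Under \eqref{eq:hyp}, the function $L$ has no zero in $\Pi_r$ if and only if $\dist(w,K_r^\sharp)=\dist(w,K_r)$ for all $w\in Y_{2,r}$.
\end{Cor}

\section{The best constant in $L^p$}\label{sec:Lp}

In this section we suppose that $I_p$ is not empty. The definitions of $K^\sharp_{p,r}$ and $J_{p,r}$ then make sense for $r=1$ as well. Vanishing at the zeros of $F$ is always understood with multiplicities. For a polynomial $Q$ of degree less than $m$, put
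\[
\|Q\|=\left(\int_0^\infty|Q(x)|^pe^{-px}dx\right)^{1/p},\qquad\text{and let}\quad\nu_{m,p}=\max_{\|Q\|=1}|Q(0)|.
\]

\begin{Thm}\label{thm:Lp}
For $r\in I_p\cup\{1\}$ and $E\in\mathcal E$, the number $J_{p,r}(E)$ is the least norm of a function $h\in Y_{p,r}$ such that
\begin{equation}\label{eq:interp}
\begin{cases}
h=E\text{ a.e. on }(e^{-\tau},1),\\
\widehat h-R_E\text{ vanishes at the zeros of $F$ in }\Pi_r.
\end{cases}
\end{equation}
For $r\in I_p$, the best constant $C_{p,r}=(1+G_{p,r}^q)^{1/q}$ thus depends only on $p$, $r$, $m$, $\tau$ and these zeros. It equals $1$ if and only if $\kappa(r)=0$. Moreover
\begin{equation}\label{eq:limLp}
\lim_{r\to1}\frac{C_{p,r}-1}{(1-r)^{1/(p-1)}}=\frac1q\big(\nu_{m,p}\,J_{p,1}(1/t)\big)^q,
\end{equation}
and this limit is zero if and only if $\kappa(1)=0$.
\end{Thm}

We need an $L^p$ substitute for Lemma~\ref{lem:inner}. For $\zeta$ and $r=1/p$, the zero-free case of the next lemma is Beurling's theorem \cite{Beu}; see \cite{DO} for other Dirichlet series. The proof uses a standard device of spectral synthesis, which is to split off the tail of a Blaschke product.

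\begin{Lem}\label{lem:synthesis}
For $r\in I_p\cup\{1\}$, the space $K^\sharp_{p,r}$ consists of the $f\in Y_{p,r}$ such that $f=0$ a.e. on $(e^{-\tau},1)$ and $\widehat f$ vanishes at the zeros of $F$ in $\Pi_r$.
\end{Lem}

\begin{proof}
Call this set $Z$. It is closed, and it contains $K^\sharp_{p,r}$ by \eqref{eq:tail}. The case $(p,r)=(2,r_0)$ is covered by Lemma~\ref{lem:inner}, so we suppose $r>r_0$. We use the convolution $(u*v)(t)=\int_0^\infty u(t/x)v(x)\,dx/x$, for which $\|u*v\|_{p,r}\le\|u\|_{1,r}\|v\|_{p,r}$. By the Cauchy--Schwarz inequality, $Y_{2,r_0}$ embeds continuously in $Y_{1,r}$. So convolution is continuous from $Y_{2,r_0}\times Y_{p,r}$ to $Y_{p,r}$.

We first observe that
\begin{equation}\label{eq:module}
u*v\in K^\sharp_{p,r}\qquad(u\in K^\sharp_{r_0},\ v\in Y_{p,r}).
\end{equation}
By continuity it suffices to check this when $u=f_A$ with $A$ admissible and $v$ is continuous with compact support in $(0,1)$. Then $u*v$ is an $X_{p,r}$-valued integral of the dilates $f_A(\cdot/x)$, $0<x<1$, and these come from admissible sequences.

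Next, for a zero $\rho$ with $\beta>r_0$, define a bounded operator on $Y_{p,r}$ by
\[
M_\rho v=v-2(\beta-r_0)\,(t^{\bar\rho-2r_0}\chi)*v.
\]
It multiplies Mellin transforms by $(s-\rho)/(s+\bar\rho-2r_0)$. We examine its range.

Suppose that $\beta>r$, and let $f\in Y_{p,r}$ satisfy $\widehat f(\rho)=0$. The function
\[
u(t)=-t^{-\rho}\int_0^tf(x)x^{\rho-1}dx=t^{-\rho}\int_t^\infty f(x)x^{\rho-1}dx
\]
is the convolution of $f$ with $-t^{-\rho}(1-\chi)\in X_{1,r}$. By the second expression it vanishes for $t>1$, and $\widehat u(s)=\widehat f(s)/(s-\rho)$. So $u\in Y_{p,r}$, and $f=M_\rho(f+2(\beta-r_0)u)$ belongs to the range.

Suppose that $\beta\le r$. We claim that the range is dense. For distinct $a,a'>-r$ it contains $((a+\rho)t^a-(a'+\rho)t^{a'})\chi$, whose transform is
\[
\frac{(a-a')(s-\rho)}{(s+a)(s+a')}.
\]
Consider a functional $f\mapsto\int_0^1fy\,dt/t$, with $\int_0^1|y|^qt^{-qr}dt/t<\infty$, which vanishes on the range. Then $(a+\rho)\int_0^1y(t)t^{a-1}dt$ is a constant $c$. By uniqueness of the Mellin transform, $y=ct^\rho$. As $\beta\le r$ and $q<\infty$, the integrability condition forces $c=0$. This proves the claim.

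Now list the zeros in $\Pi_{r_0}$ as $\rho_1,\rho_2,\dots$. Put $(Dv)(t)=v(e^\tau t)$ and $U_n=DM_{\rho_1}\cdots M_{\rho_n}$; the factors commute. Let $f\in Z$. We can divide $f$ successively by $D$ and by those of the $n$ operators $M_{\rho_j}$ for which $\Re(\rho_j)>r$. The product of the other factors has dense range. Hence $f\in\overline{U_nY_{p,r}}$ for every $n$.

Let $B_n$ be the product of the Blaschke factors of $\Theta_{r_0}$ of index greater than $n$. If the list is finite, we take $n$ to be its length and $B_n=1$. Given $h\in Y_{2,r_0}$, define $h_n\in Y_{2,r_0}$ by $\widehat{h_n}=B_n\widehat h$. For $v\in Y_{p,r}$, the transform of $h_n*U_nv$ is a constant multiple of $\Theta_{r_0}\widehat h\,\widehat v$. By Lemma~\ref{lem:inner} and \eqref{eq:module}, we get $h_n*U_nv\in K^\sharp_{p,r}$. It follows that $h_n*f\in K^\sharp_{p,r}$.

Since $B_n\to1$ pointwise in $\Pi_{r_0}$ and $\|h_n\|_{2,r_0}=\|h\|_{2,r_0}$, the sequence $h_n$ tends to $h$ weakly, hence in norm. So $h*f\in K^\sharp_{p,r}$. Finally we take for $h$ the function equal to $1/\eta$ on $(e^{-\eta},1)$ and to $0$ elsewhere. Letting $\eta\to0$ gives $f\in K^\sharp_{p,r}$.
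\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
By \eqref{eq:tail} and Lemma~\ref{lem:synthesis}, the solutions of \eqref{eq:interp} form the coset $f_E^++K^\sharp_{p,r}$. This proves the first assertion; the minimum is attained because $Y_{p,r}$ is reflexive. In particular $J_{p,r}(E)=0$ if and only if $h=0$ is a solution. If $\kappa(r)=0$, the conditions \eqref{eq:interp} are empty and $J_{p,r}=0$. If $\kappa(r)>0$, then $J_{p,r}(1/t)>0$, since $1/t$ and $1/(s-1)$ never vanish.

It remains to prove \eqref{eq:limLp}. For each $A$, the norm $\|f_A^+\|_{p,r}$ decreases to $\|f_A^+\|_{p,1}$ as $r$ increases to $1$. By \eqref{eq:J}, $J_{p,r}(E)$ decreases to $J_{p,1}(E)$ for each fixed $E$. Put $\eps=1-r$ and write $E(t)=t^{-1}Q(\eps\log t)$. Then $\|E^-\|_{p,r}=\eps^{-1/p}\|Q\|$. The numbers $J_{p,r}(t^{-1}(\log t)^k)$, $k<m$, stay bounded as $r\to1$, so that
\[
J_{p,r}(E)=|Q(0)|\,J_{p,r}(1/t)+O(\eps)
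\]
uniformly for $\|Q\|=1$. Thus $\eps^{-1/p}G_{p,r}\to\nu_{m,p}J_{p,1}(1/t)$. We conclude by Lemma~\ref{lem:extremal}, since $q/p=1/(p-1)$.
\end{proof}

\section{Zero-free regions}\label{sec:discs}

We return to $p=2$. Two questions are raised in \cite[Remarks 6.5 and 6.7]{II}: whether $\delta_r(\lambda)=0$ when $L$ has no zero in $\Pi_r$, and how $\delta_r(\lambda)$ compares with the other two distances. Lemma~\ref{lem:inner} answers both. The expression for $d_r^\sharp$ below is the classical formula for the distance from a reproducing kernel to an invariant subspace (compare \cite{Nik,Bur1}).

\begin{Thm}\label{thm:three}
Let $r_0\le r<1$, $\lambda\in\Pi_{\sigma_0}$ and $\mu=\lambda+r-\sigma_0$. Then
\[
\delta_r(\lambda)^2=d_r^\sharp(\lambda)^2=\frac{1-|\Theta_r(\mu)|^2}{2(\Re(\mu)-r)}
\]
and
\begin{equation}\label{eq:gap}
d_r^\sharp(\lambda)^2-d_r(\lambda)^2=\frac{2(1-r)}{|\mu+1-2r|^2}\sum_{j=1}^m\Big|\sum_{n\ge j}\theta_nb(\mu)^{n-j}\Big|^2.
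\end{equation}
\end{Thm}

\begin{proof}
Multiplication by $b^m$ is unitary, so Lemma~\ref{lem:inner} gives
\[
\delta_r(\lambda)=\dist(k_\mu,\Theta_rH^2)=d_r^\sharp(\lambda).
\]
The projection of $k_\mu$ onto $\Theta_rH^2$ is $\overline{\Theta_r(\mu)}\Theta_rk_\mu$, whence the first formula. The left-hand side of \eqref{eq:gap} is the squared norm of the projection of $k_\mu$ onto $\widehat{K_r}\ominus\widehat{K_r^\sharp}$. This space has the orthonormal basis $\Theta_r\phi_{-j}$, $1\le j\le m$, and $\langle\Theta_r\phi_{-j},k_\mu\rangle=\sum_{n\ge j}\theta_n\phi_{n-j}(\mu)$.
\end{proof}

\begin{Cor}
The two discs in Theorem~\ref{thm:discs} are the same. Under \eqref{eq:hyp}, and for any given $\lambda\in\Pi_{\sigma_0}$, the function $L$ has no zero in $\Pi_r$ if and only if $\delta_r(\lambda)=0$.
\end{Cor}

\begin{proof}
By the maximum principle, $|\Theta_r(\mu)|=1$ if and only if $\Theta_r$ is constant.
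\end{proof}

\begin{remark}
Theorem~\ref{thm:discs} becomes false with $d=d_r(\lambda)$ as soon as $L$ has a zero $\rho\in\Pi_r$. Indeed, take $\mu=\rho$. The inner sum in \eqref{eq:gap} for $j=1$ is $-\theta_0/b(\rho)\ne0$. So $2(\beta-r)d_r(\lambda)^2<1$, and the disc contains $\rho$.
\end{remark}

\section{Explicit applications}\label{sec:appl}

Throughout this section $\varphi=\chi$ and $\sigma_0=0$. In all our examples $m=1$, $\tau=0$ and $\psi$ is bounded, so that every $r_0\in(0,1)$ and every $p$ are allowed.

\subsection{Sharpness of the exponents}
Let $L(s)=(1-2^{2-s})\zeta(s)$. Its zeros in $\Pi_1$ are the points $2+2\pi ik/\log2$, $k\in\ZZ$, so that
\[
\kappa(1)=2\sum_{k\in\ZZ}\frac1{1+(2\pi k/\log2)^2}=\log2\,\coth\left(\frac{\log2}2\right)=3\log2.
\]
Thus $C_r-1\sim(3\log2)(1-r)$, and $C_{p,r}-1$ has exact order $(1-r)^{1/(p-1)}$. For $L(s)=(1+2^{1-s})\zeta(s)$, Corollary~\ref{cor:limit} gives $C_r-1\sim\frac12(\log2)^2(1-r)^2$.

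\subsection{The best constant for $\zeta$}
Let $L=\zeta$, so that $\psi(u)=\{u\}$ almost everywhere, $K_{1/2}=\mathcal B$ and $K_{1/2}^\sharp=\mathcal B^\sharp$. Put $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
\[
c(r)=\begin{cases}2\xi(2-2r)&\text{if }0<r<1/2,\\1&\text{if }1/2\le r<1.\end{cases}
\]

\begin{Thm}\label{thm:zeta}
For the Riemann zeta function, the following statements hold unconditionally.
\begin{enumerate}[(a)]
\item For $0<r<1$ we have $c(r)\le C_r\le(1+1.6\cdot10^{-12})\,c(r)$. The equality $C_r=c(r)$ holds if and only if $\zeta$ has no zero with $\beta>\max(r,1-r)$.
\item We have $\sup_{0<r<1}C_r=\pi/3$.
\item For $1<p\le2$, the best constant in $L^p((0,+\infty),dt)$ satisfies $C_{p,1/p}\le C_{1/2}$.
\end{enumerate}
\end{Thm}

\begin{proof}
For a nontrivial zero $\rho$, put
\[
y_\rho=\left|\frac{\rho+1-2r}{\rho-1}\right|^2=1+\frac{4(1-r)(\beta-r)}{|\rho-1|^2}.
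\]
We pair conjugate zeros in \eqref{eq:Delta} and in the Hadamard product for $\xi$. By Theorem~\ref{thm:main} and the functional equation, this gives
\begin{equation}\label{eq:products}
C_r=\prod_{\gamma>0}\max(1,y_\rho),\qquad\prod_{\gamma>0}y_\rho=\frac{\xi(2r-1)}{\xi(1)}=2\xi(2-2r).
\end{equation}

(a) If $r\ge1/2$, then $C_r/c(r)$ is the product of the $y_\rho$ with $\gamma>0$ and $\beta>r$. For these zeros, $1<y_\rho\le1+4(1-r)^2/\gamma^2$. If $r<1/2$, it is the product of the $y_\rho^{-1}$ with $\gamma>0$ and $\beta<r$. For these zeros,
\[
1<y_\rho^{-1}=1+\frac{4(1-r)(r-\beta)}{|\rho+1-2r|^2}\le1+\frac{4r(1-r)}{\gamma^2}.
\]
Since the zeros are symmetric about the critical line, we obtain the lower bound and the case of equality.

In both cases the factors are at most $1+\gamma^{-2}$, and the zeros involved lie strictly on one side of the critical line. Platt and Trudgian \cite{PT} proved that such zeros have $\gamma>H:=3\cdot10^{12}$. For $T\ge H$, the number $N(T)$ of zeros with $0<\gamma\le T$ is at most $(T/2\pi)\log T$, by the explicit Riemann--von Mangoldt formula \cite{Ros}. Using the symmetry again,
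\[
\log\frac{C_r}{c(r)}\le\frac12\sum_{\gamma>H}\frac1{\gamma^2}\le\int_H^\infty\frac{N(T)}{T^3}\,dT\le\frac{1+\log H}{2\pi H}<1.58\cdot10^{-12}.
\]

(b) As $r$ decreases to $0$, each factor $\max(1,y_\rho)$ increases to the value of $y_\rho$ at $r=0$. The second identity in \eqref{eq:products} remains valid at $r=0$. So $C_r$ increases to $2\xi(2)=\pi/3$.

(c) On $(0,1)$ the $L^p$ norm is at most the $L^2$ norm, so \eqref{eq:J} gives $J_{p,1/p}(1/t)\le J_{2,1/2}(1/t)$. The norm of $1/t$ in $L^p(1,+\infty)$ is $(p-1)^{-1/p}\ge1$, with equality for $p=2$. Hence $G_{p,1/p}\le G_{2,1/2}$. Since $q\ge2$, Lemma~\ref{lem:extremal} gives the result.
\end{proof}

\begin{remark}
The zero-free half-plane $\Pi_{7/8}$ announced in the preprint \cite{OAI} would give $C_r=c(r)$ for $r\le1/8$ and for $r\ge7/8$. We have not used it.
\end{remark}

\subsection{The distances from $\chi$}
Let $\mathcal B_\NN$ and $\mathcal B_\NN^\sharp$ be defined like $\mathcal B$ and $\mathcal B^\sharp$, with all the $1/\alpha_j$ integers. Balazard \cite[Question 1]{Bal} asked whether $\chi$ has the same orthogonal projection on these two spaces. Since one contains the other, this amounts to asking whether the two distances agree.

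\begin{Prop}
The following assertions are equivalent:
\begin{enumerate}[(1)]
\item the Riemann hypothesis holds;
\item $\dist(\chi,\mathcal B^\sharp)=\dist(\chi,\mathcal B)$;
\item $\dist(\chi,\mathcal B_\NN^\sharp)=\dist(\chi,\mathcal B_\NN)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By B\'aez-Duarte's theorem \cite{BD}, in the form given in \cite[Section 4]{Bal}, (1) implies $\chi\in\mathcal B_\NN^\sharp$. All four distances then vanish.

Assume (2). Formula \eqref{eq:gap} with $r=1/2$ and $\mu=1$ gives $\theta_1=0$, that is, $\Theta_{1/2}'(1)=0$. But
\[
\Re\frac{\Theta_{1/2}'(1)}{\Theta_{1/2}(1)}=\sum_{\beta>1/2}\left(\frac{1-\beta}{|1-\rho|^2}-\frac\beta{|\rho|^2}\right)=\sum_{\beta>1/2}\frac{(2\beta-1)(\beta(1-\beta)-\gamma^2)}{|\rho(1-\rho)|^2}.
\]
Every term is negative, because $|\gamma|>1$. So the sum is empty and (1) holds.

Assume (3). Let $g$ be the projection of $\chi$ onto $\mathcal B_\NN^\sharp$, and let $y=\chi-g$. By (3), $y$ is orthogonal to $\mathcal B_\NN$, and in particular to $\{1/t\}$. Also $y$ belongs to the space $\mathcal D$ of functions of $L^2(0,1)$ which are constant on each interval $(\frac1{k+1},\frac1k)$. The mean of $\{1/t\}$ on this interval is
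\[
v_k=k(k+1)\log\left(1+\frac1k\right)-k=\int_0^1\frac{k(1-x)}{k+x}\,dx,
\]
which increases from $v_1=2\log2-1$ to $1/2$. With $v_0=0$, the projection of $\{1/t\}$ onto $\mathcal D$ is $\sum_{k\ge1}(v_k-v_{k-1})\chi(kt)$. The function $g(kt)$ belongs to $\mathcal B_\NN^\sharp$, so it is orthogonal to $y$. Therefore
\[
0=\langle\{1/t\},y\rangle=\sum_{k\ge1}(v_k-v_{k-1})\langle y(k\,\cdot),y\rangle.
\]
The first term is $v_1\|y\|^2$. As $\|y(k\,\cdot)\|\le\|y\|$, the sum of the others has modulus at most $(\frac12-v_1)\|y\|^2$. Since $v_1>1/4$, we get $y=0$. Thus $\chi\in\mathcal B^\sharp$, and (1) follows from Nyman's theorem.
\end{proof}

\end{document}
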